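# Sharp fluctuations for internal DLA with uniform starting points

Claude

*Autonomous unpublished manuscript*

**Abstract.** In internal diffusion limited aggregation with uniform starting points, each new random walk starts from a uniformly chosen site of the current cluster and adds to it the first vacant site it meets. Benjamini, Duminil-Copin, Kozma and Lucas proved that the limit shape is a ball, with errors bounded by a power of the radius. We determine the order of these errors. Almost surely, at all large times, the inner error and the outer error each lie between two constant multiples of $\log(\mathrm{radius})$ in dimension two, and of $\sqrt{\log(\mathrm{radius})}$ in higher dimensions. The upper bounds follow the scheme of Asselah and Gaudillière, with an urn martingale in place of independent walks.

## 1. Introduction

Fix $d\ge2$ and let $A_1=\{0\}$. Given $A_k\subset\mathbb Z^d$, choose a site $Y_k$ uniformly in $A_k$ and run a simple random walk from $Y_k$. Let $X_k$ be the first site outside $A_k$ that it visits, and set
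$$A_{k+1}=A_k\cup\{X_k\}.$$
We call this walk the $k$th *explorer*, and say that it is *born* at $Y_k$ and *settles* at $X_k$. Classical internal DLA is the model in which $Y_k=0$ for all $k$.

Write $\|\cdot\|$ for the Euclidean norm, $\mathbb B(x,s)=\{y\in\mathbb Z^d:\|y-x\|<s\}$ and $\mathbb B(s)=\mathbb B(0,s)$. Let $\omega$ be the volume of the unit ball and $r(n)=(n/\omega)^{1/d}$. The inner and outer errors are
$$\delta_I(n)=r(n)-\min_{x\notin A_n}\|x\|,\qquad \delta_O(n)=\max_{x\in A_n}\|x\|-r(n).$$

The model was introduced by Benjamini, Duminil-Copin, Kozma and Lucas [4]. They proved that both errors are almost surely $O(r(n)^{1-c})$, for some $c>0$. We know of no later improvement. Of their theorem we need only this consequence: almost surely,
$$\text{every site is eventually occupied, and } A_k\subset\mathbb B(2r(k))\text{ for all large }k.\tag{1.1}$$

Define
$$h(s)=\begin{cases}\log s,&d=2,\\ \sqrt{\log s},&d\ge3,\end{cases}\qquad v(s)=\begin{cases}\log s,&d=2,\\ 1,&d\ge3,\end{cases}$$
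so that $h(s)^2/v(s)=\log s$. We prove that $h$ is the exact order of both errors.

**Proposition 1.1.** *For each $d\ge2$ there are constants $0<\alpha_d<\beta_d$ such that, with probability 1, for all large $n$,*
$$\alpha_d\,h(r(n))\le\delta_I(n)\le\beta_d\,h(r(n))\qquad\text{and}\qquad\alpha_d\,h(r(n))\le\delta_O(n)\le\beta_d\,h(r(n)).$$

**Remark 1.2.** For classical internal DLA, the shape theorem is due to Lawler, Bramson and Griffeath [12]. Upper bounds of order $h$ were obtained by Asselah and Gaudillière [1, 2] and by Jerison, Levine and Sheffield [7, 8]. In [3] the order $\sqrt{\log n}$ was shown to be reached infinitely often. See [5] for recent work on cylinders. These works concern explorers whose starting points do not depend on the cluster. Here a bulge of the cluster produces explorers of its own. We do not identify the best constants in Proposition 1.1.

We take the plan of the upper bounds from [2]. There the inner error comes from a deviation estimate whose variance term is a sum of squares over lattice sites, so that it requires no fine knowledge of the cluster. The inner error then controls the outer error. Indeed, a distant tip cannot be thick, because the inner ball has used up almost all the mass. It cannot be thin either, because explorers would have to cross shells filled with traps.

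The comparison with independent walks used in [2] is not available to us. We use instead that the *average* of a harmonic function over $A_k$ is a martingale, like the proportion of a colour in Pólya's urn. For the classical model, the *sum* of a harmonic function over the cluster is the main tool of [7, 8].

Let $G_\rho(x,y)$ be Green's function of the walk killed on leaving $\mathbb B(\rho)$, extended by zero, and write $f(\Lambda)=\sum_{x\in\Lambda}f(x)$. Throughout, $R=r(n)$, and
$$\mathcal G_n=\{A_k\subset\mathbb B(2r(k))\text{ whenever }h(R)^{7/4}\le k\le n\}.$$
By (1.1), almost surely $\mathcal G_n$ holds for all large $n$.

**Lemma 1.3.** *There are $\varepsilon_0,\kappa>0$, depending only on $d$, with the following property. Fix $a\ge1$ and $\varepsilon\in(0,\varepsilon_0]$, and put $H=ah(R)$. For $n$ large, for all $\rho\in[R/2,3R]$ and all sites $y$ with $H\le\rho-\|y\|\le6H$, the function $f=G_\rho(\cdot,y)$ satisfies*
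$$P\big(\mathcal G_n,\ y\notin A_n,\ f(A_n)\le nf(0)-\varepsilon H^2\big)\le R^{-\kappa\varepsilon^2a^2},\tag{1.2}$$
$$P\big(\mathcal G_n,\ A_n\subset\mathbb B(\rho)\setminus\{y\},\ f(A_n)\ge nf(0)+\varepsilon H^2\big)\le R^{-\kappa\varepsilon^2a^2}.\tag{1.3}$$

The second tool extends Lemma A of [7], which is Lemma 1.5 of [2]. It allows starting points that depend on the past, and some births inside the tentacle.

**Lemma 1.4.** *There are $\beta,\kappa'>0$, depending only on $d$, with the following property. Let $m$ be a large integer and let $\Lambda=\{x:\|x-z\|_\infty<m\}$ be a cube not containing $0$. Then, for every $n$,*
$$P\big(z\in A_n,\ |A_n\cap\Lambda|\le\beta m^d,\ \#\{k<n:Y_k\in\Lambda\}\le\sqrt m\big)\le\exp\big(-\kappa' m^2/v(m)\big).$$

For $d\ge3$, the lower bounds come from holes and tentacles built by rare local events, in the spirit of [3]. In the plane the order $\log n$ accumulates over many scales, and we detect it with a Riesz product.

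The urn martingale also shows that the two models differ, although their upper bounds have the same order.

**Proposition 1.5.** *Let $Q$ be a homogeneous harmonic polynomial of degree $j\ge1$ whose square has mean 1 on the unit sphere. Let $\tilde Q$ be a discrete harmonic polynomial with $\deg(\tilde Q-Q)<j$. If $2j<d$, then $\tilde Q(A_n)/n$ converges almost surely. If $2j\ge d$, then $\tilde Q(A_n)/(n\sqrt{V_n})$ converges in law to a standard Gaussian, where*
$$V_n=\frac d\omega\int_1^{R}s^{2j-d-1}\,ds.$$

Such polynomials $\tilde Q$ are constructed in [9]. In the plane, each coordinate of the barycentre of $A_n$ is thus asymptotically Gaussian with variance $\pi^{-1}\log R$. The barycentre of the classical cluster is tight [9].

Section 2 collects the tools. Sections 3 and 4 bound the inner and outer errors from above, and Section 5 bounds them from below. Lemmas 1.3 and 1.4 and Proposition 1.5 are proved in the appendices.

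## 2. Prerequisites

### 2.1. Notation

The constants $c,C>0$ depend only on $d$ and may change from line to line. Let $\mathcal F_k$ be generated by the full trajectories of the first $k-1$ walks. We set $\Delta f(x)=\frac1{2d}\sum_{x'\sim x}(f(x')-f(x))$. A function is harmonic on a set if $\Delta f=0$ there, and subharmonic if $\Delta f\ge0$.

We use that $|\mathbb B(s)|=\omega s^d+O(s^{d-1})$. For $s$ large, $x\in\mathbb B(s/4)$ and $w$ in the outer boundary of $\mathbb B(s)$, Lemma 6.3.7 of [13] gives
$$cs^{1-d}\le P_x(\text{the walk leaves }\mathbb B(s)\text{ at }w)\le Cs^{1-d}.\tag{2.1}$$

### 2.2. On averages over the cluster

For $k\le n$ define
$$F_k(f)=\frac{f(A_k)}k,\qquad T_k(f)=n\big(F_k(f)-f(0)\big).$$
Then $T_n(f)=f(A_n)-nf(0)$, and
$$\xi_k(f):=T_{k+1}(f)-T_k(f)=\frac n{k+1}\big(f(X_k)-F_k(f)\big).\tag{2.2}$$

**Lemma 2.1.** *On the event that $f$ is subharmonic on $A_k$, we have $E[\xi_k(f)\mid\mathcal F_k]\ge0$. Equality holds on the event that $f$ is harmonic on $A_k$.*

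*Proof.* Since $Y_k$ is uniform, $E[f(Y_k)\mid\mathcal F_k]=F_k(f)$. Apply optional stopping at the exit time of the finite set $A_k$. ∎

### 2.3. On two deviation inequalities

The next standard bound replaces the estimates on Bernoulli sums in Section 2.3 of [2]. It involves the realized squares of the increments, which we shall bound by sums over sites.

**Lemma 2.2.** *Let $\lambda>0$. Suppose that $\xi_k$ is $\mathcal F_{k+1}$-measurable, that $E[\xi_k\mid\mathcal F_k]\le0$, and that $\lambda|\xi_k|\le1/2$. Then, for sums over a fixed finite range,*
$$P\Big(\sum\xi_k\ge x,\ \sum\xi_k^2\le V\Big)\le e^{-\lambda x+\lambda^2V}.$$

*Proof.* We have $e^{u-u^2}\le1+u$ for $|u|\le1/2$. Hence $\exp(\lambda\sum\xi_k-\lambda^2\sum\xi_k^2)$ has mean at most 1. ∎

Next, draw $N$ independent labels, each equal to $i$ with probability $p$ for $1\le i\le q$, and to $0$ otherwise. Let $N_i$ count the labels equal to $i$. These counts are negatively associated [10], so for every $J$,
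$$P\big(\min_{1\le i\le q}N_i\ge1\big)\le P(N_1\ge1)^q,\qquad P\big(\max_{1\le i\le q}N_i<J\big)\le P(N_1<J)^q.\tag{2.3}$$

### 2.4. On a discrete mean value property

We use the divisible sandpile of Levine and Peres [14, Theorem 1.3]. There is $C_0$ such that, for every real $M>0$, there are functions $\nu_M$ and $U_M\ge0$ with $\nu_M=M\mathbf 1_{\{0\}}+\Delta U_M$,
$$\mathbf 1_{\mathbb B(r(M)-C_0)}\le\nu_M\le\mathbf 1_{\mathbb B(r(M)+C_0)},$$
and $U_M=0$ outside $\mathbb B(r(M)+C_0)$. Summation by parts gives
$$\sum_x\nu_M(x)f(x)=Mf(0)+\sum_xU_M(x)\Delta f(x).\tag{2.4}$$

### 2.5. On Green's function

Let $g$ be Green's function of $\mathbb Z^d$ if $d\ge3$, and minus the potential kernel if $d=2$. Then $\Delta g=-\mathbf 1_{\{0\}}$. By [13, Theorems 4.3.1 and 4.4.4],
$$g(x)=\Phi(\|x\|)+O(\|x\|^{-d}),\qquad\text{where }\Phi'(s)=-c_ds^{1-d}\text{ and }c_2=2/\pi.\tag{2.5}$$

The function $f=G_\rho(\cdot,y)$ is harmonic on $\mathbb B(\rho)\setminus\{y\}$. Since it is nonnegative and vanishes outside the ball, it is subharmonic on $\mathbb Z^d\setminus\{y\}$.

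**Lemma 2.3.** *Let $t=\rho-\|y\|$ be large, with $t\le\rho/10$. Then:*

1. *$f(x)\le Ct(1+\|x-y\|)^{1-d}$ and $f(x)\le Cv(\rho)$ for all $x$;*
2. *$f(0)\ge ct\rho^{1-d}$, and $|f(x)-f(0)|\le Ct\rho^{-d}\|x\|$ for $\|x\|\le\rho/4$;*
3. *$f(x)\ge ct^{2-d}$ for $\|x-y\|\le t/2$;*
4. *$f(\mathbb B(\rho))\le\omega\rho^df(0)+C$.*

*Proof.* By optional stopping and (2.5),
$$G_s(x,0)=g(x)-\Phi(s)+O(s^{1-d})\qquad\text{for }x\in\mathbb B(s).$$
By symmetry of Green's function, this gives the lower bound on $f(0)$. Applied to $\mathbb B(y,2\rho)\supset\mathbb B(\rho)$, it gives $f\le Cv(\rho)$. Applied to $\mathbb B(y,t)\subset\mathbb B(\rho)$, it gives item 3, because the minimum principle yields $g(x)\ge\Phi(t/2)-O(t^{1-d})$ for $\|x\|\le t/2$.

For the first bound in item 1, put $y^*=y+4ty/\|y\|$. Let $y'$ be a random corner of a unit lattice cube containing $y^*$, with mean $y^*$. Set
$$\psi(x)=g(x-y)-E[g(x-y')].$$
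Then $\Delta\psi=-\mathbf 1_{\{y\}}$ on $\mathbb B(\rho)$. Let $x\ne y$ satisfy $\|x\|<\rho+1$, and write $s=\|x-y\|$ and $s^*=\|x-y^*\|$. We have
$$(s^*)^2-s^2\ge16t^2-8t(t+1)\ge4t^2,\qquad s^*\le s+4t.$$
By (2.5) and Taylor's formula, $\psi(x)=\Phi(s)-\Phi(s^*)+O(s^{-d})$.

On the outer boundary of $\mathbb B(\rho)$ we have $s\ge t$, so $\psi(x)\ge(ct^2-C)s^{-d}\ge0$ there. The maximum principle gives $f\le\psi$ on $\mathbb B(\rho)$. Moreover $\psi(x)\le Cts^{1-d}$ for $x\neq y$, and $\psi(y)\le Ct$. This proves item 1.

In particular $f\le Ct\rho^{1-d}$ on $\mathbb B(\rho/2)$, where $f$ is harmonic. The difference estimate [13, Theorem 6.3.8] completes item 2.

For item 4, take $r(M)=\rho-C_0$. Then (2.4) gives $\sum\nu_Mf\le Mf(0)$. It remains to add the sum of $f$ over $\mathbb B(\rho)\setminus\mathbb B(\rho-2C_0)$. This is the expected time that a walk from $y$ spends in that layer before leaving $\mathbb B(\rho)$. It is at most $C$, since from any site of the layer the walk exits within $C$ steps with probability at least $c$. ∎

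## 3. Inner error

Let $H=ah(R)$ and $\rho=R-H$. Take a site $y$ with
$$R-2H-1\le\|y\|<R-2H,\tag{3.1}$$
and let $f=G_\rho(\cdot,y)$. For $n$ large, items 2 and 4 of Lemma 2.3 give the deterministic bound
$$f(A_n)\le f(\mathbb B(\rho))\le nf(0)-\omega(R^d-\rho^d)f(0)+C\le nf(0)-\varepsilon_1H^2,$$
where $\varepsilon_1\in(0,\varepsilon_0]$ depends only on $d$. By (1.2),
$$P(\mathcal G_n,\ y\notin A_n)\le R^{-\kappa\varepsilon_1^2a^2}.$$
Choose $a$ so that $\kappa\varepsilon_1^2a^2\ge3d$. The bound is then summable over $y$ and $n$. Almost surely, for $n$ large, $A_n$ therefore contains all sites satisfying (3.1).

The sequence $r(n)-2ah(r(n))$ tends to infinity, with increments eventually in $(0,1)$. So every site far enough from the origin satisfies (3.1), and is occupied, at the first time this sequence exceeds its norm. The finitely many other sites are eventually occupied, by (1.1). With $K_1=2a$, we conclude that almost surely
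$$\mathcal I_n=\{\mathbb B(R-K_1h(R))\subset A_n\}\quad\text{holds for all large }n.\tag{3.2}$$

## 4. Outer error

Again let $H=ah(R)$, with a new constant $a$ to be chosen. Put
$$m=\lfloor H/\sqrt d\rfloor,\qquad n'=\lfloor\omega(R-2H)^d\rfloor.$$
For a site $z$ with $R+H\le\|z\|\le2R$, let $\Lambda=\{x:\|x-z\|_\infty<m\}\subset\mathbb B(z,H)$, and
$$\mathcal E(n,z)=\{z\in A_n\subset\mathbb B(\|z\|+1),\ A_{n'}\cap\Lambda=\varnothing\}.$$
This event says that $z$ is a distant tip whose neighbourhood was reached only recently.

### 4.1. Estimating $P(\mathcal E(n,z))$

We show that, for $a$ and then $n$ large enough,
$$P\big(\mathcal E(n,z)\cap\mathcal G_n\cap\mathcal I_n\big)\le3R^{-3d}.\tag{4.1}$$

*The tip is unlikely to be thick.* Let $y$ be a site closest to $z+Hz/\|z\|$. Put $\rho=\|y\|+6H$ and $f=G_\rho(\cdot,y)$. On $\mathcal E(n,z)$ we have $A_n\subset\mathbb B(\rho)\setminus\{y\}$. Since $\Lambda\subset\mathbb B(y,3H)$, Lemma 2.3 gives $f\ge cH^{2-d}$ on $\Lambda$.

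Define $M$ by $r(M)=R-K_1h(R)-C_0$. The cube $\Lambda$ misses $\mathbb B(R)$, so on $\mathcal I_n$ we have $\nu_M\le\mathbf 1_{A_n\setminus\Lambda}$. As $f$ is harmonic on $\mathbb B(R)$, (2.4) yields
$$f(A_n)\ge Mf(0)+cH^{2-d}|A_n\cap\Lambda|.$$
By item 1 of Lemma 2.3, $(n-M)f(0)\le CHh(R)=CH^2/a$. Hence, if $|A_n\cap\Lambda|>\beta m^d$, then
$$f(A_n)-nf(0)\ge(c\beta-C/a)H^2\ge\varepsilon_2H^2.$$
Here $\varepsilon_2\in(0,\varepsilon_0]$ depends only on $d$, and $a$ is large. By (1.3), this case has probability at most $R^{-\kappa\varepsilon_2^2a^2}$.

*Few explorers are born near the tip.* On $\mathcal E(n,z)$, births in $\Lambda$ occur only at steps $k\in(n',n)$. At each of these steps the conditional probability of such a birth is at most $|\Lambda|/n'$. The probability of more than $\sqrt m$ of them is therefore at most
$$\big((n-n')|\Lambda|/n'\big)^{\sqrt m}\le\big(CH^{d+1}/R\big)^{\sqrt m}.$$
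This is eventually smaller than any fixed power of $1/R$.

*The tip is unlikely to be thin.* In the remaining case, $|A_n\cap\Lambda|\le\beta m^d$ and there are at most $\sqrt m$ births in $\Lambda$. Lemma 1.4 bounds its probability by $\exp(-\kappa'm^2/v(m))\le R^{-ca^2}$.

Taking $a$ large proves (4.1). This bound is summable over $z$ and $n$. By (1.1) and (3.2), almost surely no event $\mathcal E(n,z)$ occurs for $n$ large.

### 4.2. Record times

For an integer $j\ge1$, let $\sigma_j$ be the first $n$ with $A_n\not\subset\mathbb B(j)$, and let $z_j$ be the site added at that time. Put
$$D_j=j-r(\sigma_j),\qquad H_j=ah(r(\sigma_j)).$$

Let $j$ be large, take $n=\sigma_j$, and suppose that $D_j\ge H_j$. Then $R+H\le\|z_j\|\le2R$ and $A_n\subset\mathbb B(\|z_j\|+1)$. Since $\mathcal E(n,z_j)$ does not occur, $A_{n'}$ meets $\mathbb B(z_j,H)$. Thus $\sigma_i\le n'$ for $i=\lfloor j-H\rfloor$, and
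$$D_i\ge(j-H-1)-(R-2H)\ge D_j.$$

So $D_j\le\max(H_j,\max_{i<j}D_i)$ for all large $j$. The sequence $H_j$ is nondecreasing and unbounded. By induction, $D_j\le H_j$ for all large $j$.

For a general large $n$, let $j=\lfloor\max_{x\in A_n}\|x\|\rfloor$. Then $\sigma_j\le n$, and
$$\delta_O(n)\le D_j+1\le ah(R)+1.$$
Together with (3.2), this proves the upper bounds in Proposition 1.1.

## 5. Lower bounds

By Sections 3 and 4, there is $K=K(d)$ such that almost surely
$$\mathcal R_k=\{\max(\delta_I(k),\delta_O(k))<Kh(r(k))\}$$
holds for all large $k$. Let $\mathcal R^*_n$ be the intersection of the $\mathcal R_k$ over $n/2\le k\le n$. It suffices to find $\alpha>0$ such that
$$\sum_nP\big(\mathcal R_n^*,\ \min(\delta_I(n),\delta_O(n))<\alpha h(R)\big)<\infty.\tag{5.1}$$

### 5.1. The case $d\ge3$

Write $h=h(R)$ and $\ell=\alpha h$, with $\alpha\le1/4$. Put
$$n'=\lfloor\omega(R-2\ell)^d\rfloor,\qquad N=n-n',\qquad q=\lfloor R\rfloor.$$
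For $n$ large, $N$ is of order $\ell R^{d-1}$. For $n'\le k\le n$, the event $\mathcal R_k$ implies $B^-\subset A_k\subset B^+$, where
$$B^-=\mathbb B(R-(K+1)h),\qquad B^+=\mathbb B(R+Kh).$$
We condition on $\mathcal F_{n'}$ and assume $\mathcal R_{n'}$.

**5.1.1. Some hole survives.** By counting, $\mathbb B(R-\ell)\setminus A_{n'}$ has at least $c\ell R^{d-1}$ sites. Select $q$ of them, $z_1,\dots,z_q$. None is in $B^-$.

Let $\tau$ be the exit time of $B^+$. As $\|S_j\|^2-j$ is a martingale for a simple random walk $S$, we have $E_{z_i}[\tau]\le ChR$. On $\mathcal R_k$, the symmetry of Green's function gives
$$P(X_k=z_i\mid\mathcal F_k)\le\frac1k\sum_xG_{R+Kh}(x,z_i)=\frac{E_{z_i}[\tau]}k\le p:=ChR^{1-d}.$$

The events $\{X_k=z_i\}$, $1\le i\le q$, are disjoint, and $qp\le1$. Using extra randomness, enlarge them to disjoint events of conditional probability exactly $p$, and give step $k$ the label $i$ when the $i$th of these occurs. Once some $\mathcal R_k$ fails, draw the labels independently instead. The $N$ labels are then independent, with the law considered in (2.3).

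On $\mathcal R_n^*$, a site $z_i$ whose label never appears is vacant at time $n$, and then $\delta_I(n)\ge\ell$. A given label never appears with probability
$$(1-p)^N\ge e^{-C\ell h}=R^{-C\alpha}\ge R^{-1/2},$$
if $\alpha$ is small. By (2.3),
$$P(\mathcal R_n^*,\ \delta_I(n)<\ell)\le(1-R^{-1/2})^q.\tag{5.2}$$

**5.1.2. Some tentacle grows.** We may assume $A_{n'}\subset\mathbb B(R+\ell)$, since otherwise $\delta_O(n)\ge\ell$. Then at most $C\ell R^{d-1}$ sites of $\mathbb B(R+\ell)$ are vacant at time $n'$.

For $x'\in\mathbb Z^{d-1}$ with $\|x'\|\le R/2$, consider the half-line $\{(x',j):j\ge0\}$. Its *column* is the segment from its first site outside $B^-$ to its first site outside $\mathbb B(R+\ell)$. There are at least $cR^{d-1}$ columns. They are disjoint, and each has length at most $Ch$. We can therefore select $q$ columns with at most $J=\lceil C\ell\rceil$ vacant sites each.

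Say that a walk *serves* a column if it is born in $\mathbb B(R/8)$, leaves $B^-$ at the bottom of the column, and then moves straight to its top. The corresponding explorer settles at the lowest vacant site of the column, if there is one. So a selected column served $J$ times is full, and then $\delta_O(n)\ge\ell$.

A walk serves at most one column. By (2.1), for $n'\le k<n$ it serves any given one with conditional probability at least
$$p'=cR^{1-d}(2d)^{-Ch}.$$
Shrink these events, using extra randomness, so that each has conditional probability exactly $p'$. This again produces independent labels.

For $n$ large we have $e^{-Ch}\le Np'\le1$. A given label thus appears at least $J$ times with probability at least
$$\binom NJ(p')^J(1-p')^N\ge e^{-2}\Big(\frac{Np'}J\Big)^J\ge e^{-C\ell h}\ge R^{-1/2},$$
if $\alpha$ is small. By (2.3), the bound (5.2) also holds for $\delta_O$. This proves (5.1) for $d\ge3$.

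### 5.2. The case $d=2$

Identify $\mathbb R^2$ with $\mathbb C$, and put
$$t=R^{1/2},\qquad n_0=\lfloor\pi(R-R^{3/4})^2\rfloor,\qquad B=\mathbb B(R+t/2).$$

Let $\varphi\ge0$ be harmonic on $B$, and let $n_0\le k\le n$. On $\mathcal R_k$, the function $\mathbf 1_{A_k}$ lies between two sandpiles $\nu_M$, of radii $r(k)-\delta_I(k)^+-C_0$ and $r(k)+\delta_O(k)^++1+C_0$. Hence (2.4) gives
$$-C\big(1+\delta_I(k)^+\big)R\varphi(0)\le T_k(\varphi)\le C\big(1+\delta_O(k)^+\big)R\varphi(0).\tag{5.3}$$
We look for test functions that make $T_n$ large, with either sign.

**5.2.1. Dipoles.** We use a discrete dipole, as in [7]. Let $y_\theta$ be a site closest to $(R+t)e^{i\theta}$. With $w=y_\theta-x$, define
$$\varphi_\theta(x)=-\frac\pi4\Big(\cos\theta\,\big(g(w+1)-g(w-1)\big)+\sin\theta\,\big(g(w+i)-g(w-i)\big)\Big).$$
This function is harmonic on $B$. Put $\zeta=R+t-xe^{-i\theta}$. By (2.5), $\varphi_\theta(x)=(\operatorname{Re}\zeta+O(1))/|\zeta|^2$. Since $\operatorname{Re}\zeta\ge t/2$ on $B$,
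$$\varphi_\theta(x)=\big(1+O(1/t)\big)\operatorname{Re}\frac1{R+t-xe^{-i\theta}},\qquad x\in B.\tag{5.4}$$
In particular, $0\le\varphi_\theta\le C/t$ on $B$, and $\varphi_\theta(0)\le C/R$.

Write $\langle\cdot\rangle$ for the average over $\theta\in[0,2\pi)$. Expanding (5.4) as a geometric series gives
$$\langle\varphi_\theta(x)\rangle=\frac1{R+t}+O\Big(\frac1{Rt}\Big),\qquad x\in B.\tag{5.5}$$

Abbreviate $T_k^\theta=T_k(\varphi_\theta)$ and $\xi_k^\theta=\xi_k(\varphi_\theta)$. On $\mathcal R_k$, (5.3), (2.2) and (5.5) yield
$$|T_k^\theta|\le C_1\log R,\qquad F_k(\varphi_\theta)\le\frac CR,\qquad|\xi_k^\theta|\le\frac Ct,\qquad\langle|\xi_k^\theta|\rangle\le\frac CR.\tag{5.6}$$
Moreover, $T_k$ vanishes on constants. By (5.5), subtracting a constant from $\langle\varphi_\theta\rangle$ leaves a harmonic function with values in $[0,C/(Rt)]$. Applying (5.3) to it, we get
$$|\langle T^\theta_{n_0}\rangle|\le C(\log R)/t\qquad\text{on }\mathcal R_{n_0}.\tag{5.7}$$

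Finally, we claim that on $\mathcal R^*_n$, for every $\theta$,
$$\sum_{k=n_0}^{n-1}(\xi^\theta_k)^2\ge\frac12\sum_{x\in A_n\setminus A_{n_0}}\varphi_\theta(x)^2-\sum_{k=n_0}^{n-1}F_k(\varphi_\theta)^2\ge c\log R.\tag{5.8}$$
The first inequality follows from (2.2). The subtracted sum is $O(R^{-1/4})$ by (5.6), since $n-n_0\le CR^{7/4}$.

For the main sum, consider the sites $x$ for which $\zeta=u+iu'$ with $2t\le u\le R^{3/4}/2$ and $|u'|\le u$. Their norms lie between $R-R^{3/4}/2$ and $R-t/2$, so they belong to $A_n\setminus A_{n_0}$. By (5.4), $\varphi_\theta(x)\ge c/u$ at these sites. Summing the squares gives (5.8).

**5.2.2. A Riesz product.** The following martingale is a discrete form of multiplicative chaos [11]. Fix $\gamma\ne0$ with $|\gamma|\le1$ and $C_1|\gamma|\le1/16$. Condition on $\mathcal F_{n_0}$ and assume $\mathcal R_{n_0}$. Set all $\xi_k^\theta$ to zero from the first $k$ at which $\mathcal R_k$ fails, and define
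$$W_k^\theta=e^{\gamma T_{n_0}^\theta}\prod_{j=n_0}^{k-1}(1+\gamma\xi_j^\theta),\qquad Z_k=\langle W_k^\theta\rangle.$$

By Lemma 2.1, $(Z_k)_{n_0\le k\le n}$ is a martingale. Jensen's inequality and (5.7) give $Z_{n_0}\ge1/2$ for $n$ large. Before the increments are set to zero, (5.6) gives
$$0<W_k^\theta\le e^{\gamma T_k^\theta}\le R^{1/16}.$$
Therefore
$$|Z_{k+1}-Z_k|\le\langle W_k^\theta|\xi_k^\theta|\rangle\le CR^{-15/16}.$$
There are at most $CR^{7/4}$ steps, so Azuma's inequality yields
$$P(Z_n<1/4\mid\mathcal F_{n_0})\le\exp(-cR^{1/8}).\tag{5.9}$$

Suppose that $\mathcal R_n^*$ holds and $Z_n\ge1/4$. Then $W_n^\theta\ge1/4$ for some $\theta$. We use $\log(1+x)\le x-x^2/4$ for $|x|\le1/2$, and then (5.8), to obtain
$$\gamma T_n^\theta\ge\frac{\gamma^2}4\sum_k(\xi_k^\theta)^2-\log4\ge c\gamma^2\log R-\log4.$$

By (5.3), a fixed $\gamma>0$ gives $\delta_O(n)\ge c\log R$, and a fixed $\gamma<0$ gives $\delta_I(n)\ge c\log R$. Since (5.9) is summable, (5.1) follows. The proof of Proposition 1.1 is complete. ∎

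## Appendix A. Proof of Lemma 1.3

Let $k_0=\lceil h(R)^{7/4}\rceil$, and consider $\xi_k=\xi_k(f)$ for $k_0\le k<n$. Set $\xi_k$ to zero from the first $k\ge k_0$ at which $A_k\not\subset\mathbb B(2r(k))$ or $y\in A_k$. For (1.3), do so also from the first $k$ at which $A_k\not\subset\mathbb B(\rho)$.

No increment is changed on the events to be estimated. By Lemma 2.1, the conditional means of the $\xi_k$ are nonnegative for (1.2), and zero for (1.3).

*The first $k_0$ sites.* On $\mathcal G_n$, item 2 of Lemma 2.3 gives, for $n$ large,
$$|T_{k_0}(f)|\le CHk_0^{1/d}\le\varepsilon H^2/2,\tag{A.1}$$
because $k_0^{1/d}=O(h(R)^{7/8})$.

*Early explorers.* Let $k\le24^{-d}n$. If $\xi_k\ne0$, then $A_{k+1}\subset\mathbb B(3r(k))\subset\mathbb B(\rho/4)$. The same item and (2.2) give
$$|\xi_k|\le\frac n{k+1}\,CHR^{-d}r(k)\le CHk^{1/d-1}.\tag{A.2}$$

*Late explorers.* Let $k>24^{-d}n$. Item 1 of Lemma 2.3 gives $f(\mathbb B(\rho))\le CHR$, so
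$$|\xi_k|\le Cf(X_k)+CHR^{1-d}\le Cv(R).\tag{A.3}$$

The sites $X_k$ are distinct. Using item 1 again, we obtain the deterministic bound
$$\sum_k\xi_k^2\le CH^2\sum_{k\le n}k^{2/d-2}+C\sum_xf(x)^2+CnH^2R^{2-2d}\le C_2H^2v(R).$$

Take $\lambda=\varepsilon/(4C_2v(R))$. For late explorers, $\lambda|\xi_k|\le1/2$ by (A.3), provided $\varepsilon_0$ is small. For early explorers, (A.2) bounds $\lambda|\xi_k|$ by $Cak_0^{-1/2}$ if $d=2$, and by $Cah(R)^{-1/6}$ if $d\ge3$. Both bounds tend to zero.

By (A.1), the event in (1.2) implies $\sum\xi_k\le-\varepsilon H^2/2$, and the event in (1.3) implies $\sum\xi_k\ge\varepsilon H^2/2$. Apply Lemma 2.2 to $-\xi_k$ in the first case and to $\xi_k$ in the second. Each probability is at most
$$\exp\Big(-\frac{\lambda\varepsilon H^2}2+\lambda^2C_2H^2v(R)\Big)=\exp\Big(-\frac{\varepsilon^2H^2}{16C_2v(R)}\Big)=R^{-\varepsilon^2a^2/(16C_2)}.\qquad∎$$

## Appendix B. Proof of Lemma 1.4

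The subdivision according to occupation and the use of Hölder's inequality come from [7] and from Appendix C of [2]. We organize the count through a supermartingale, which makes the starting points irrelevant.

For $1\le j\le m$, call $\{x:\|x-z\|_\infty=m-j\}$ the $j$th *layer*. Higher indices are *deeper*. Let $a_j$ be the number of sites of $A_n$ in layer $j$. The cluster is connected, so on the event of the lemma $a_j\ge1$ for every $j$, and $\sum a_j\le\beta m^d$.

For $\beta\le1$ there are at most $m^{dm}$ such sequences. We fix one, and bound the probability that it occurs with at most $\sqrt m$ births in $\Lambda$. The objects constructed next depend only on this sequence.

### B.1. Blocks

Let $\eta>0$ be a small constant. Starting from layer 1, group consecutive layers into *blocks*. The width of the next block is the least odd $w$ such that the next $w$ layers exist and carry at most $\eta w^d$ occupied sites. Stop when there is no such $w$.

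Let $w_b$ be the width of block $b$ and $u_b$ its number of occupied sites. Let $N_b$ be the number of occupied sites in deeper layers. Since $u_b\ge w_b$, all widths are large when $\eta$ is small. Minimality then gives
$$\eta(w_b/2)^d\le u_b\le\eta w_b^d.\tag{B.1}$$
At most $1+(\beta/\eta)^{1/d}m$ layers are left over.

Call $b$ *slow* if $u_b\le N_b/8$, and *fast* otherwise. Across a fast block, the number of remaining occupied sites is multiplied by at most $8/9$. So the $i$th fast block has $u_b\le(8/9)^{i-1}\beta m^d$. By (B.1), the total width of the fast blocks is at most $C(\beta/\eta)^{1/d}m$. Once $\eta$ is fixed, we choose $\beta$ so small that the slow blocks have total width at least $m/2$.

List the slow blocks by increasing depth as $b_1,\dots,b_L$, with $L\le m$. For each $i$ we have $N_{b_i}\ge\frac12\sum_{j\ge i}u_{b_j}$. By (B.1) and Hölder's inequality,
$$\sum_iN_{b_i}\ge c\sum_i i\,w_{b_i}^d\ge c\,\frac{\big(\sum_iw_{b_i}\big)^d}{\big(\sum_{i\le m}i^{-1/(d-1)}\big)^{d-1}}\ge\frac{c\,m^2}{v(m)}.\tag{B.2}$$

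### B.2. Crossing a block

Suppose that block $b$, of width $2s+1$, currently has at most $u_b$ occupied sites, and that an unsettled explorer stands at a site $x$ of its middle layer. We claim that, with probability at least $1/2$, it settles before leaving the block.

We use a flashing site, as in [1, 2]. Choose an integer radius uniformly in $[s/2,s-1]$, and look at the site where the walk leaves the ball of that radius around $x$. Up to that time the walk stays in the block.

A given site is a possible exit site for at most one radius. By (2.1), it is therefore selected with probability at most $Cs^{-d}$. By (B.1), the selected site is occupied with probability at most $C\eta$. We fix $\eta$ so that this is at most $1/2$, which proves the claim.

### B.3. Scores

Consider a step $k$ at which every block $b$ has at most $u_b$ sites in $A_k$. A *trial* is the explorer's first visit, before settling, to the middle layer of a slow block. Its score is
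$$\chi_k=\tfrac14\,\#\{\text{trials}\}-\mathbf 1\{\text{it settles in a slow block}\}.$$
At all other steps put $\chi_k=0$.

After each trial, with conditional probability at least $1/2$, the explorer settles in that block with no further trial. Since $e^{1/4}(e^{-1}+1)/2<1$, induction on the number of slow blocks not yet tried gives $E[e^{\chi_k}\mid\mathcal F_k]\le1$. Hence
$$E\Big[\exp\sum_{k<n}\chi_k\Big]\le1.$$

Now suppose that the fixed sequence occurs at time $n$, with at most $\sqrt m$ births in $\Lambda$. Then the occupation condition holds at every step $k<n$. An explorer born outside $\Lambda$ that settles deeper than a slow block has made a trial in that block. By (B.2),
$$\sum_{k<n}\chi_k\ge\sum_i\Big(\frac{N_{b_i}-\sqrt m}4-u_{b_i}\Big)\ge\frac18\sum_iN_{b_i}-m^{3/2}\ge\frac{c\,m^2}{v(m)}-m^{3/2}.$$

Markov's inequality and a sum over sequences bound the probability in the lemma by
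$$\exp\big(dm\log m+m^{3/2}-c\,m^2/v(m)\big).$$
For $m$ large, this is at most $\exp(-\kappa'm^2/v(m))$. ∎

## Appendix C. Proof of Proposition 1.5

By Lemma 2.1, $F_k=\tilde Q(A_k)/k$ is a martingale. Its increments are $d_k=(\tilde Q(X_k)-F_k)/(k+1)$. When $A_k\subset\mathbb B(2r(k))$, we have $|d_k|\le C_{\tilde Q}k^{j/d-1}$.

Given $k_1$, set the increments to zero from the first $k\ge k_1$ at which this inclusion fails. By (1.1), the probability that anything changes tends to zero as $k_1\to\infty$.

If $2j<d$, the modified martingale is bounded in $L^2$. Letting $k_1\to\infty$ gives almost sure convergence of $F_k$.

Suppose that $2j\ge d$. By Proposition 1.1, almost surely $\|X_k\|\sim r(k)$. Also $F_k=o(k^{j/d})$, because $Q$ has mean zero on spheres. Hence, almost surely,
$$\sum_{k<n}d_k^2=\sum_{x\in A_n\setminus\{0\}}\frac{Q(x)^2}{\omega^2\|x\|^{2d}}+o(V_n)=(1+o(1))V_n.$$

Let $k_1=k_1(n)$ tend to infinity so slowly that $k_1^j=o(\sqrt{V_n})$. Then $F_{k_1}$ and the first $k_1$ terms of this sum are negligible. The remaining modified increments are uniformly $o(\sqrt{V_n})$. The martingale central limit theorem [6, Theorem 3.2] gives the result. ∎
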